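# A short proof of the decay of Weyl fields in expanding black hole cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlue proved that solutions of the Bianchi equations decay like $r^{-3}$ in spacetimes modelled on the expanding region of Schwarzschild–de Sitter, under assumptions on a double null foliation. We give a short, self-contained proof under the same assumptions. After the metric is divided by the square of the null lapse, the assumptions say that two normals of the spheres are parallel up to errors that are integrable in time. The rescaled Weyl field solves a Dirac equation. The theorem follows from the $L^2$ inequality for that equation, applied to the field and to its two normal derivatives. No component of the Bianchi equations is written out, and every error term is estimated by its absolute value.

## 1. Introduction

### Known results

The theorem in Section 2 is due to Schlue [S]. His proof has four stages.

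1. The bulk term of a Bel–Robinson energy is computed in null components and shown to be positive, with the exact constant that gives the decay rate [S, §4].
2. The equations are commuted with a modified Lie derivative. Three Weyl currents are decomposed into null components, and their borderline terms are shown to cancel [S, §5]. This is the longest stage.
3. A second set of cancellations matches the commuted field with the sources of a div–curl system. A three-dimensional elliptic estimate from [CK93] is then applied [S, §6].
4. A trace inequality gives the estimate on spheres [S, §7].

I know of no other proof. Nonlinear stability of the expanding region of Kerr–de Sitter has since been proved by Fournodavlos and Schlue [FS], and by Hintz and Vasy [HV], who also obtain smoothness at the conformal boundary. Minucci and Valiente Kroon [MV] treat spatially compact parts of the Schwarzschild–de Sitter region with the conformal field equations. These works concern small, more regular perturbations of explicit Einstein metrics. They do not contain Schlue's theorem, which allows large constants and any Weyl field with $H^1$ data.

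### What is new

The contribution is a proof that dispenses with stages 1–3. It rests on three observations.

- **Rescaling by the null lapse $\Omega$ removes all borderline terms.** For $\tilde g=\Omega^{-2}g$, Schlue's assumptions bound two derivatives of the unit normals $T,X$ of the spheres by a function that is integrable in time (Lemma 1).
- **Commuting with $\nabla_T$ and $\nabla_X$ needs nothing more.** The assumptions include neither a regular conformal boundary nor a bound on the full curvature of $\tilde g$. However, the only curvature in these commutators is $R(\cdot,T)$ and $R(\cdot,X)$, which the Ricci identity bounds by $\nabla^2T$ and $\nabla^2X$.
- **The Clifford relation replaces the Bel–Robinson tensor and the elliptic theory.** It gives the energy inequality, and it recovers the angular derivatives by one integration by parts on a closed sphere (Lemma 2).

The proof also gives a matching lower bound for the $H^1$ norm of every solution. Moreover, it works when the derivatives of the connection coefficients are bounded only in $L^4$ on the spheres (Section 6).

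The tools are classical. Deriving decay from conformal invariance is Penrose's idea [P]; for positive cosmological constant see [F, T]. Viewing $d+\operatorname{div}$ as a Dirac operator goes back to Kähler [K], and Lemma 2 is a Bochner-type estimate. Covariant derivatives of Weyl fields are used in energy estimates in, for example, [R]. The field $T$ is Schlue's commutator. The trace inequality is a shortened form of [CK93, Prop. 3.2.1] and [S, §7], and is proved below.

Besides textbook geometry, we use two algebraic facts about a Weyl field [CK90]: its left and right Hodge duals agree, and it is determined linearly by its electric and magnetic parts. No result of [S] is used.

## 2. The theorem

### The foliation

Let $(\mathcal R,g)$ be a four-dimensional Lorentzian manifold. All objects are smooth, and the Einstein equations are not assumed. Let $u,v$ be solutions of the eikonal equation that increase to the future. Their joint level sets $S=S_{u,v}$ are spheres, with induced metric $\gamma$ and area $4\pi r(u,v)^2$. Define $\Omega>0$, $L$ and $\underline L$ by
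$$
L=-2\Omega^2\operatorname{grad}_g u,\qquad \underline L=-2\Omega^2\operatorname{grad}_g v,\qquad g(L,\underline L)=-2\Omega^2 .
$$
Then $Lv=\underline Lu=1$ and $Lu=\underline Lv=0$.

Let $\Sigma_r$ be the level sets of $r$. Write $\nabla^g,\nabla^\Sigma,\nabla^\gamma$ for the Levi-Civita connections of $g$, $g|_{\Sigma_r}$ and $\gamma$. For $Y,Z$ tangent to $S$, set
$$
\chi(Y,Z)=g\big(\nabla^g_Y(\Omega^{-1}L),Z\big),\qquad
\zeta(Y)=\tfrac12 g\big(\nabla^g_Y(\Omega^{-1}L),\Omega^{-1}\underline L\big),
$$
$$
\omega=L\log\Omega,\qquad \eta=\zeta+\nabla^\gamma\log\Omega .
$$
Let $\hat\chi$ be the trace-free part of $\chi$. Let $D$ be the Lie derivative along $L$ of covariant tensors on the spheres.

The *conjugate* of a quantity or statement is obtained by exchanging $u$ and $v$. Conjugate quantities are underlined, and $\underline\zeta=-\zeta$. An overline denotes the mean over $S$, so that $Lr=\frac r2\,\overline{\Omega\operatorname{tr}\chi}$. Put
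$$
q=(Lr/\underline Lr)^{1/2},\qquad \mu=q^{-1}\operatorname{tr}\chi+q\operatorname{tr}\underline\chi .
$$
The function $q$ is constant on each sphere, and its conjugate is $q^{-1}$.

The global setting is that of [S, §§1, 4, 7]. There $\mathcal R$ lies to the future of two horizons, and the cylinders $\Sigma_r$ run from the far end of one horizon to the far end of the other. We record this as follows.

**(G)** The function $r$ ranges over $(r_*,\infty)$ with $r_*>0$. The functions $u,v$ range over open intervals that are unbounded above. Each $\Sigma_r$ meets each level set of $u$, and each level set of $v$, in exactly one sphere.

One may equally take for $\mathcal R$ the future of a single level set of $r$.

### The assumptions

We assume the following statements and their conjugates, for a constant $C_0$ of any size. All of them are among the assumptions BA:I–III of [S, Appendix B], whose labels are given in brackets.

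**(A1)** [I.i, vii] $\quad 0<q^{-1}\operatorname{tr}\chi\le C_0$.

**(A2)** [I.iii, III.i] $\quad |\Omega\operatorname{tr}\chi-\overline{\Omega\operatorname{tr}\chi}|\le C_0\Omega^{-1}\,\overline{\Omega\operatorname{tr}\chi}$, and $C_0^{-1}r\le\Omega\le C_0r$.

**(A3)** [I.ii, iv′, v, vi′] Each of $\Omega^2|\hat\chi|_g$, $|\Omega\operatorname{tr}\chi-2\omega|$ and $|D\log q|$ is at most $C_0\operatorname{tr}\chi$. Also $\Omega^2(|\eta|_g+|\underline\eta|_g)\le C_0\mu$.

**(A4)** [II.i–vi] Each $\xi\in\{\Omega\hat\chi,\ \Omega\operatorname{tr}\chi-2\omega,\ D\log q\}$ satisfies
$$
|D\xi|_g\le C_0(\operatorname{tr}\chi)^2,\qquad
|\underline D\xi|_g\le C_0\operatorname{tr}\chi\operatorname{tr}\underline\chi,\qquad
\Omega|\nabla^\gamma\xi|_g\le C_0\operatorname{tr}\chi .
$$

**(A5)** [II.vii, viii] $\quad |D(\Omega\zeta)|_g\le C_0\operatorname{tr}\chi$, and $\Omega|\nabla^\gamma(\Omega\zeta)|_g\le C_0\mu$.

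**(A6)** [I.viii, III.ii] $\quad \Omega|q\operatorname{tr}\underline\chi-q^{-1}\operatorname{tr}\chi|\le C_0\mu$, and the Ricci tensor of $g|_{\Sigma_r}$ satisfies $|\mathrm{Ric}^\Sigma|_g\le C_0r^{-2}$.

**(A7)** [III.iii, iv] For each $r$ we have $\inf_{\Sigma_r}\Omega/q>0$. Every $C^1$ function $f$ on a sphere $S$ satisfies
$$
\int_S(f-\overline f)^2\,dA_\gamma\le C_0\Big(\int_S|\nabla^\gamma f|_g\,dA_\gamma\Big)^2 .
$$

### Statement

A *Weyl field* $W$ is a trace-free covariant 4-tensor with the symmetries of a curvature tensor. Let $n$ be the future unit normal of $\Sigma_r$. The electric and magnetic parts of $W$ are $E=W(n,\cdot,n,\cdot)$ and $H={}^*W(n,\cdot,n,\cdot)$. As in [S, §§1.3, 6], the norms are
$$
|W|_g^2=|E|_g^2+|H|_g^2,\qquad |\nabla^\Sigma W|_g^2=|\nabla^\Sigma E|_g^2+|\nabla^\Sigma H|_g^2,
$$
$$
\|W\|_{H^1(\Sigma_r)}^2=\int_{\Sigma_r}\big(|W|_g^2+r^2|\nabla^\Sigma W|_g^2\big)\,dV_g .
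$$

**Theorem.** *Assume (G) and (A1)–(A7). Let $W$ be a Weyl field with $\operatorname{div}_gW=0$ and $\|W\|_{H^1(\Sigma_{r_0})}<\infty$. Then for every $r>r_*$ and every sphere $S\subset\Sigma_r$,*
$$
\Big(\frac1{4\pi r^2}\int_S|W|_g^4\,dA_\gamma\Big)^{1/4}\le \frac{C\,r_0^{3/2}}{r^3}\,\|W\|_{H^1(\Sigma_{r_0})},\tag{1}
$$
$$
r^{3/2}\|W\|_{H^1(\Sigma_r)}\le C\,r_0^{3/2}\|W\|_{H^1(\Sigma_{r_0})}.\tag{2}
$$
*The constant $C$ depends only on $C_0$ and $r_*$. For $r,r_0\ge1$ it depends only on $C_0$.*

Estimate (1) is the main theorem of [S], and (2) is the alternative form stated after it. In [S] the dependence on the initial radius is absorbed into the constant; compare $C(r_0)$ in [S, §4.3]. That dependence cannot be omitted, since otherwise (1) and (2) would force $W=0$ as $r_0\to\infty$.

Below, $\lesssim$, $\simeq$ and $O(\cdot)$ involve constants that depend only on $C_0$ and a positive lower bound for the radii considered. In particular $\mu\lesssim1$ and $\Omega\simeq r\gtrsim1$.

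## 3. The rescaled geometry

Put
$$
\tilde g=\Omega^{-2}g,\qquad \ell=q^{-1}L,\qquad \underline\ell=q\underline L,\qquad
T=\tfrac12(\underline\ell+\ell),\qquad X=\tfrac12(\underline\ell-\ell).
$$
We have $\tilde g(\ell,\underline\ell)=-2$, and the choice of $q$ gives $\ell(r)=\underline\ell(r)=T(r)>0$. So, for $\tilde g$, the field $T$ is the future unit normal of $\Sigma_r$, and $X$ is a unit normal of $S$ in $\Sigma_r$.

From now on the connection $\nabla$, the curvature $R$, divergences, integrals, and the identification of vectors with covectors all refer to $\tilde g$. Inner products $\langle\cdot,\cdot\rangle$ and unmarked norms refer to the Riemannian metric $\tilde g+2T\otimes T$. Thus a covariant $k$-tensor $\xi$ on $S$ or $\Sigma_r$ has $|\xi|=\Omega^k|\xi|_g$. The connections are related by
$$
\nabla_YZ=\nabla^g_YZ-Y(\log\Omega)Z-Z(\log\Omega)Y+g(Y,Z)\operatorname{grad}_g\log\Omega .\tag{3}
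$$
The same formula relates the connections of the induced metrics on $S$ and on $\Sigma_r$.

**Lemma 1.**

(a) $\mu\lesssim r^{-2}\,T(r)$.

(b) *The restriction of $d\log\Omega$ to $\Sigma_r$ is $O(1)$. The Gauss curvature $K$ of $\gamma$ satisfies $\Omega^2|K|\lesssim1$.*

(c) $|\nabla T|+|\nabla X|+|\nabla^2T|+|\nabla^2X|\lesssim\mu$.

*Proof.* (a) By (A2),
$$
q^{-1}\operatorname{tr}\chi\lesssim \Omega^{-1}q^{-1}\,\overline{\Omega\operatorname{tr}\chi}=\frac{2\,\ell(r)}{r\Omega}\lesssim \frac{T(r)}{r^2}.
$$
Add the conjugate inequality.

(b) By (A3), $\nabla^\gamma\log\Omega=\frac12(\eta+\underline\eta)=O(1)$. By (A3) and (A6),
$$
4X\log\Omega=2q\underline\omega-2q^{-1}\omega=\Omega\,(q\operatorname{tr}\underline\chi-q^{-1}\operatorname{tr}\chi)+O(\mu)=O(1).
$$
The second fundamental form of $S$ in $(\Sigma_r,g)$ is $\theta=\frac12(q\underline\chi-q^{-1}\chi)$. The same two assumptions give $|\theta|_g\lesssim\Omega^{-1}$. In three dimensions the Ricci tensor determines the curvature, so the Gauss equation gives $|K|\lesssim|\mathrm{Ric}^\Sigma|_g+|\theta|_g^2\lesssim\Omega^{-2}$.

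(c) Extend covariant tensors on the spheres by zero on $\ell$ and $\underline\ell$. For $\tilde g$ we have $L=-2\,du$ and $\underline L=-2\,dv$. Hence $\nabla L$ is symmetric and $\nabla_LL=\nabla_{\underline L}\underline L=0$. Since $\tilde g(L,\underline L)$ is constant, also $\tilde g(\nabla_{\underline L}L,\underline L)=0$. So $\nabla L$ vanishes when both arguments are normal to $S$.

For $Y$ tangent to $S$, formula (3) gives $\nabla_YL=\Omega\nabla^g_Y(\Omega^{-1}L)-\omega Y$. This determines the remaining components:
$$
\nabla L=\Omega^{-1}\hat\chi+\tfrac12(\Omega\operatorname{tr}\chi-2\omega)\,\Omega^{-2}\gamma-\zeta\otimes L-L\otimes\zeta .\tag{4}
$$
Next, $\nabla\ell=q^{-1}\nabla L-d\log q\otimes\ell$, and
$$
\Omega^{-2}\gamma=\tilde g+\tfrac12(\ell\otimes\underline\ell+\underline\ell\otimes\ell),\qquad
d\log q=-\tfrac12(q^{-1}D\log q)\,\underline\ell-\tfrac12(q\underline D\log q)\,\ell .
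$$
Therefore $\nabla\ell$ and $\nabla\underline\ell$ are linear combinations, with coefficients built from $\tilde g,\ell,\underline\ell$, of the four quantities
$$
\kappa=\quad q^{-1}[\Omega\operatorname{tr}\chi-2\omega],\qquad q^{-1}[D\log q],\qquad q^{-1}\Omega^{-2}[\Omega\hat\chi],\qquad \Omega^{-1}[\Omega\zeta]
$$
and their conjugates. The brackets contain exactly the tensors in (A4) and (A5). The power of $\Omega$ in front of each bracket converts its $g$-norm into the unmarked norm.

By (A3), the first two quantities are $O(\mu)$ and the last two are $O(\mu/\Omega)$. Hence $|\nabla\ell|+|\nabla\underline\ell|\lesssim\mu$. By the product rule and $\mu\lesssim1$, it remains to prove $|\nabla\kappa|\lesssim\mu$.

Every covariant tensor $\kappa$ on the spheres satisfies
$$
|\nabla\kappa|\lesssim q^{-1}|D\kappa|+q|\underline D\kappa|+|\nabla^\gamma\kappa|+|\kappa| .\tag{5}
$$
Indeed, a component of $\nabla_Y\kappa$ with a normal argument is a contraction of $\kappa$ with $\nabla\ell$ or $\nabla\underline\ell$. On tangential arguments, the same is true of $\nabla_\ell\kappa-q^{-1}D\kappa$ and its conjugate. The fully tangential part of $\nabla\kappa$ is $\nabla^\gamma\kappa+O(|\kappa|)$, by (3) and (b).

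Now apply the three derivatives $q^{-1}D$, $q\underline D$, $\nabla^\gamma$ in (5) to the four quantities. There are three kinds of terms.

- If the derivative falls on the bracket, the term is $O(\mu)$ by (A4), (A5) and (A1).
- If it falls on $q^{-1}$, the term is $O(\mu|\kappa|)$ by (A3).
- If it falls on the power of $\Omega$, the term is $O(\Omega|\kappa|)$, by (b) and because $q^{-1}|\omega|+q|\underline\omega|\lesssim\Omega$ by (A1) and (A3). This happens only for the last two quantities, for which $\Omega|\kappa|\lesssim\mu$.

All these terms are $O(\mu)$. ∎

On $\Sigma_r$, define a function $s$ of $u$ by $ds=2q^{-1}du$. Then $X(s)=1$, so the flow of $X$ maps spheres to spheres, and
$$
\int_{\Sigma_r}f=\int\Big(\int_Sf\Big)ds .\tag{6}
$$
By (A2) and (A7), $q^{-1}$ has a positive lower bound on each $\Sigma_r$. By (G), the range of $s$ is therefore an infinite interval.

## 4. The Bianchi equations as a Dirac equation

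### The rescaled field

Put $\psi=\Omega^{-1}W$, with all indices down. Formula (3) and the symmetries of $W$ give
$$
g^{\alpha\beta}\nabla_\alpha W_{\beta\,\cdots}=\operatorname{div}_gW+W(\operatorname{grad}_g\log\Omega,\cdot,\cdot,\cdot).
$$
This yields the usual conformal invariance, $\operatorname{div}\psi=\Omega\operatorname{div}_gW=0$.

Regard $\psi$ as a 2-form in its first two indices, with values in 2-forms. Its left and right duals agree, so $\operatorname{div}{}^*\psi=(\operatorname{div}\psi)^*=0$. Equivalently, its exterior covariant derivative $d^\nabla\psi$ vanishes.

Let $V=\Lambda^\bullet T^*\mathcal R\otimes\Lambda^2T^*\mathcal R$. For a vector $Y$, let $c(Y)=Y\wedge{}+\iota_Y$ act on the first factor of $V$. Then $c$ is parallel, and
$$
c(Y)c(Z)+c(Z)c(Y)=2\tilde g(Y,Z).
$$
Choose a local orthonormal frame with $e_0=T$, $e_3=X$, and $e_1,e_2$ tangent to the spheres. Write $c_a=c(e_a)$ and $\nabla_a=\nabla_{e_a}$. With respect to $\langle\cdot,\cdot\rangle$, the maps $c_1,c_2,c_3$ are symmetric and $c_0$ is skew. The two equations for $\psi$ combine into
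$$
\mathcal D\psi=0,\qquad \mathcal D:=d^\nabla+\operatorname{div}=\tilde g^{ab}c_a\nabla_b=-c_0\nabla_T+c_1\nabla_1+c_2\nabla_2+c_3\nabla_X .\tag{7}
$$

### Comparison of norms

Since $T=\Omega n$, the electric and magnetic parts of $\psi$ with respect to $(\tilde g,T)$ are $\Omega E$ and $\Omega H$. They determine $\psi$, and are determined by it, through linear formulas built from $\tilde g$, its volume form and $T$.

By Lemma 1, $\nabla T$ is bounded, and so is $d\log\Omega$ along $\Sigma_r$. Hence, up to $O(|\psi|)$, the derivatives of $\psi$ tangent to $\Sigma_r$ are comparable in norm to $(\Omega\nabla^\Sigma E,\Omega\nabla^\Sigma H)$. By (7), these derivatives also bound $\nabla_T\psi$. Therefore
$$
|\psi|\simeq r^3|W|_g,\qquad |\psi|+|\nabla\psi|\simeq r^3\big(|W|_g+r|\nabla^\Sigma W|_g\big).
$$
The rescaling multiplies area by $\Omega^{-2}$ and volume on $\Sigma_r$ by $\Omega^{-3}$. So
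$$
\int_S|\psi|^4\simeq \frac{r^{12}}{4\pi r^2}\int_S|W|_g^4\,dA_\gamma,\qquad
\mathcal E(r):=\int_{\Sigma_r}\big(|\psi|^2+|\nabla\psi|^2\big)\simeq r^3\|W\|_{H^1(\Sigma_r)}^2 .\tag{8}
$$
It thus suffices to prove
$$
\mathcal E(r)\lesssim\mathcal E(r_0)\qquad\text{and}\qquad \Big(\int_S|\psi|^4\Big)^{1/2}\lesssim\mathcal E(r)\quad\text{for }S\subset\Sigma_r.\tag{9}
$$

### Normal derivatives control all derivatives

**Lemma 2.** *On every sphere,*
$$
\int_S|\nabla\psi|^2\lesssim\int_S\big(|\psi|^2+|\nabla_T\psi|^2+|\nabla_X\psi|^2\big).
$$

*Proof.* Lemma 1(b) bounds the curvature of $\gamma$ rather than that of $\Omega^{-2}\gamma$, so we integrate by parts with a connection made from $\gamma$. Define $\nabla'$ on $T\mathcal R|_S$ by
$$
\nabla'T=\nabla'X=0,\qquad \nabla'Z=\Omega\,\nabla^\gamma(\Omega^{-1}Z)\quad\text{for $Z$ tangent to $S$},
$$
and extend it to $V|_S$. It preserves $\tilde g$ and $T$, hence also $c$ and $\langle\cdot,\cdot\rangle$. By (3) and Lemma 1,
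$$
\nabla'-\nabla=O(1)\ \text{ along }S,\qquad |R'(e_1,e_2)|\lesssim\Omega^2|K|\lesssim1,
$$
where $R'$ is the curvature of $\nabla'$.

The skew map $J=c_1c_2$ is Clifford multiplication by the oriented unit area element. It is therefore globally defined on $S$ and $\nabla'$-parallel. The 1-form $\beta(Z)=\langle\psi,J\nabla'_Z\psi\rangle$ satisfies
$$
d\beta(e_1,e_2)=2\langle\nabla'_1\psi,J\nabla'_2\psi\rangle+\langle\psi,JR'(e_1,e_2)\psi\rangle .
$$
On the other hand,
$$
|c_1\nabla'_1\psi+c_2\nabla'_2\psi|^2=|\nabla'_1\psi|^2+|\nabla'_2\psi|^2+2\langle\nabla'_1\psi,J\nabla'_2\psi\rangle .
$$
Since $\int_Sd\beta=0$, the last term has integral $O(\int_S|\psi|^2)$. By (7), the expression inside the norm on the left equals $c_0\nabla_T\psi-c_3\nabla_X\psi+O(|\psi|)$. Integrating, and using $\nabla'-\nabla=O(1)$ once more, proves the lemma. ∎

## 5. Proof of the theorem

### Step 1. Commutation

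Let $Y$ be $T$ or $X$. Since $c$ is parallel and $\mathcal D\psi=0$,
$$
\mathcal D\nabla_Y\psi=\tilde g^{ab}c_a\big(R(e_b,Y)\psi+\nabla_{\nabla_bY}\psi\big).
$$
The pair symmetry of the curvature and the Ricci identity give
$$
\tilde g\big(R(Y,e_b)e_i,e_j\big)=\tilde g\big(R(e_i,e_j)Y,e_b\big)=\tilde g\big(\nabla^2_{e_i,e_j}Y-\nabla^2_{e_j,e_i}Y,\,e_b\big)
$$
for all $b,i,j\in\{0,1,2,3\}$. So, by Lemma 1(c),
$$
|\mathcal D\nabla_Y\psi|\lesssim|\nabla^2Y||\psi|+|\nabla Y||\nabla\psi|\lesssim\mu\,(|\psi|+|\nabla\psi|).\tag{10}
$$

### Step 2. The energy estimate

For a section $\varphi$ of $V$, define a vector field $P$ by $\tilde g(P,Y)=\langle c(T)c(Y)\varphi,\varphi\rangle$. Explicitly,
$$
P=|\varphi|^2\,T+\sum_{j=1}^3\langle c_0c_j\varphi,\varphi\rangle\,e_j .
$$
For $j=1,2,3$, the map $c_0c_j$ is symmetric and has square $1$. In the definition of $P$, the only coefficient that is not parallel is $T$, which also enters through the inner product. Hence
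$$
\operatorname{div}P=2\langle c_0\mathcal D\varphi,\varphi\rangle+O(\mu|\varphi|^2).\tag{11}
$$
Moreover,
$$
P(u)=\tfrac q2\langle(1+c_0c_3)\varphi,\varphi\rangle\ge0,\qquad
P(v)=\tfrac1{2q}\langle(1-c_0c_3)\varphi,\varphi\rangle\ge0 .\tag{12}
$$

Fix values $u_1,v_1$ of $u,v$, and put $\Sigma'_r=\Sigma_r\cap\{u\le u_1,\ v\le v_1\}$. For $r_1>r_0$, the union of the $\Sigma'_r$ over $r_0\le r\le r_1$ is compact by (G). Apply the divergence theorem to $P$ on this region. By (12), the outward flux through the two null faces is nonnegative. The volume element is $T(r)^{-1}dr$ times that of $\Sigma_r$. Thus (11) gives
$$
\int_{\Sigma'_{r_1}}|\varphi|^2\le\int_{\Sigma'_{r_0}}|\varphi|^2+C\int_{r_0}^{r_1}\!\!\int_{\Sigma'_r}\frac{|\mathcal D\varphi||\varphi|+\mu|\varphi|^2}{T(r)}\,dr .\tag{13}
$$

Put
$$
F(r)=\int_{\Sigma'_r}\big(|\psi|^2+|\nabla_T\psi|^2+|\nabla_X\psi|^2\big).
$$
By Lemma 2 and (6), $F(r)\simeq\int_{\Sigma'_r}(|\psi|^2+|\nabla\psi|^2)$. Add the inequalities (13) for $\varphi=\psi,\ \nabla_T\psi,\ \nabla_X\psi$. By (10) and Lemma 1(a),
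$$
F(r_1)\le F(r_0)+C\int_{r_0}^{r_1}F(r)\,\frac{dr}{r^2}.
$$
Grönwall's inequality gives $F(r_1)\le e^{C/r_0}F(r_0)$. Letting $u_1,v_1\to\infty$, we obtain $\mathcal E(r_1)\lesssim\mathcal E(r_0)$ by monotone convergence.

For $r_1<r_0$, use $\Sigma'_r=\Sigma_r\cap\{u\ge u_1,\ v\ge v_1\}$ instead. The region between $\Sigma'_{r_1}$ and $\Sigma'_{r_0}$ is again compact. By (12), the flux through its null faces is now inward, so (13) holds with $\int_{r_1}^{r_0}$ in place of $\int_{r_0}^{r_1}$. Hence $F(r_1)\le e^{C/r_1}F(r_0)$. Let $u_1,v_1$ decrease to the lower ends of their ranges.

This proves the first inequality in (9).

### Step 3. The trace inequality

Since $\Omega\simeq r$, the isoperimetric inequality in (A7) becomes, for the rescaled metric,
$$
\|f\|_{L^2(S)}\lesssim\int_S\big(|f|+|df|\big).\tag{14}
$$
Fix $r$ and put $w=|\psi|+|\nabla\psi|$. For the sphere $S\subset\Sigma_r$ with parameter $s$, let
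$$
y(s)=\Big(\int_S|\psi|^4\Big)^{1/2},\qquad h(s)=\int_Sw^2 .
$$
Then $\int h\,ds\simeq\mathcal E(r)$ by (6). Since $\nabla T$ is bounded, $\big|d|\psi|^p\big|\lesssim|\psi|^{p-1}w$ for $p=2,3,4$. Applying (14) to $|\psi|^2$ and to $|\psi|^3$ gives
$$
y\lesssim h,\qquad \big\||\psi|^3\big\|_{L^2(S)}\lesssim\int_S|\psi|^2w\le y\,h^{1/2}.\tag{15}
$$

Along the flow of $X$, the area element changes at the relative rate $O(|\nabla X|)=O(1)$. Therefore
$$
\Big|\frac{d}{ds}\,y^2\Big|\lesssim\int_S|\psi|^3w\le\big\||\psi|^3\big\|_{L^2(S)}\,h^{1/2}\lesssim y\,h .
$$
So $\big|\frac d{ds}\sqrt{y^2+\varepsilon}\,\big|\lesssim h$, uniformly in $\varepsilon>0$. Integrate, let $\varepsilon\to0$, and use $y\lesssim h$. For any two parameters $s_1,s_2$ this gives
$$
y(s_1)\lesssim h(s_2)+\int h\,ds .
$$
Averaging over $s_2$ in an interval of length one gives $y(s_1)\lesssim\mathcal E(r)$.

This is the second inequality in (9). By (8), estimates (1) and (2) follow. ∎

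## 6. Further consequences of the proof

**The rate is exact for every solution.** The radii $r$ and $r_0$ may be exchanged in (2). Hence every nonzero solution with $H^1$ data has $\|W\|_{H^1(\Sigma_r)}$ bounded above and below by positive multiples of $r^{-3/2}$.

**Assumptions in $L^4$.** Schlue remarks that, for a nonlinear application, BA:II should be imposed in $L^4(S)$, although he works with pointwise bounds [S, §5.3.2]. Our proof covers this case. Replace $C_0$ in (A4) and (A5) by a function $m\ge0$ with $\overline{m^4}\le C_0^4$ on each sphere. The only change in Lemma 1 is that $|\nabla^2T|+|\nabla^2X|\lesssim(1+m)\mu$. This adds $\mu m|\psi|$ to the right side of (10). By Hölder's inequality and the first bound in (15),
$$
\int_Sm|\psi||\nabla\psi|\lesssim y^{1/2}h^{1/2}\lesssim h .
$$
So Step 2 gives the same inequality for $F$, and the theorem holds unchanged.

**Localisation.** For $r\ge r_0$, Step 2 proves (2) for the segments $\Sigma'_r=\Sigma_r\cap\{u\le u_1,\ v\le v_1\}$, using data on $\Sigma'_{r_0}$ only. If $\Sigma'_r$ has $s$-length $\lambda>0$, average over that length in Step 3. This gives (1) for $S\subset\Sigma'_r$, with the $H^1(\Sigma'_{r_0})$ norm on the right and an extra factor $(1+\lambda^{-1})^{1/2}$.
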